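\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{counterexample}[lem]{Counterexample}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\oh}{\mathcal O}\newcommand{\fm}{\mathfrak m}
\newcommand{\GG}{\mathbb G}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hG}{\widehat\Gamma}\newcommand{\hP}{\widehat P}
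\newcommand{\hL}{\widehat\Lambda}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the local structure of Artin stacks without affine stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an Artin stack over a field, and over more general bases, has a good moduli space \'etale locally near each closed point with linearly reductive stabilizer. No stabilizer is assumed to be affine. Such a neighborhood need not be a quotient by any flat group. Nevertheless, if the stabilizer of the point is affine, Alper's formal quotient structure extends from the point to the whole fiber of the good moduli space.
\end{abstract}
\maketitle

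\section{Introduction}

What does an arbitrary Artin stack $\cX$ look like near a closed point $x$ with linearly reductive stabilizer $G_x$? For $G_x$ affine, Alper proved that the nilpotent thickenings of $x$ are quotients of affine schemes by $G_x$ \cite[Theorem 1]{Alp10}. He conjectured that $\cX$ is a quotient \'etale locally, and observed that an affine presentation would produce good moduli spaces \'etale locally. Neither his theorem nor his conjecture restricts the stabilizers of the points near $x$.

Stacks with finite inertia were treated in \cite{AOV}. Alper, Hall and Rydh then proved that $x$ has an \'etale neighborhood $[\Spec A/G_x]$, provided that \emph{all stabilizers of $\cX$ are affine}. They did this over an algebraically closed field in \cite{AHR20} and, with $\GL_N$ in place of $G_x$, over a general base in \cite{AHR25}; see also \cite{AHHR}. Their argument rests on Tannaka duality, which needs affine stabilizers. The conclusion fails for the classifying stack of an elliptic curve degenerating to $\GG_m$ \cite[Example 1.5]{AHR20}. We show in Counterexample \ref{counter} that it cannot be repaired by allowing arbitrary flat groups over arbitrary bases.

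Our main result is that good moduli spaces exist locally all the same. As in \cite{Alp13}, a group scheme of finite type over a field is \emph{linearly reductive} if taking invariants is exact. It need not be affine: semi-abelian varieties are examples.

\begin{theorem}\label{main}
Let $\cX$ be an Artin stack locally of finite presentation over an algebraic space $S$, and let $x\in|\cX|$ be closed in the fiber over its image $s\in|S|$. Assume that $s$ has positive characteristic or has an open neighborhood defined over $\QQ$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The stabilizer of $x$ is linearly reductive.
\item There exist a representable \'etale morphism $\cW\to\cX$, a point $w\in|\cW|$ whose residual gerbe maps isomorphically to that of $x$, and a good moduli space $\phi:\cW\to Y$ over $S$, where $Y$ is an affine scheme locally of finite presentation over $S$.
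\end{enumerate}
\end{theorem}

The condition on $s$ is automatic over a field, and the theorem is false for every pair $(S,s)$ violating it (Example \ref{mixed}). To our knowledge the theorem is new already for smooth stacks over $\mathbb C$.

Although $\cW$ need not be a quotient stack, it is one formally along the entire fiber of $\phi$ through $w$.

\begin{theorem}\label{quot}
In Theorem \ref{main}, suppose that $S$ is excellent and that the stabilizer of $x$ is affine and linearly reductive. Put $y=\phi(w)$ and $Y_n=\Spec\oh_{Y,y}/\fm_y^{n+1}$. Then there is a stack $\widehat\cW=[\Spec A/\GL_N]$ with good moduli space $\Spec\widehat\oh_{Y,y}$, together with compatible isomorphisms
\[
\cW\times_YY_n\cong\widehat\cW\times_YY_n\qquad(n\ge0).
\]
If $S=\Spec k$ and $x\in\cX(k)$, one can take $\widehat\cW=[\Spec A/G_x]$.
\end{theorem}

Restricting these isomorphisms to the nilpotent thickenings of $w$ gives back the presentations of \cite[Theorem 1(i)]{Alp10}. We do not treat stabilizers in positive characteristic that are reductive but not linearly reductive; see \cite{AHL,AH} for that problem.

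The proof of Theorem \ref{main} uses neither Tannaka duality nor the results of \cite{AHR20,AHR25}. After an alteration, the map from an integral stack to its generic moduli space $M$ becomes flat with reduced fibers. We show that the formal invariants at $x$ are then governed by a scheme which is formally \'etale over $M$. Since $M$ is a projective scheme, we can approximate morphisms to $M$ where earlier proofs approximate morphisms to $\cX$. The same fibrations show that the henselization of $\cX$ at $x$ is of finite type over a suitable henselian ring, and that it is cohomologically affine.

Several ideas are borrowed. Formal invariants were studied in \cite{Alp12}. Our approximation step follows Conrad and de Jong \cite{CJ}, whose method is also used in \cite[Appendix A]{AHR20}, and is in the spirit of Artin's contraction theorem. The d\'evissage in Proposition \ref{vanish} is modeled on the proof of Chevalley's criterion for affineness. Theorem \ref{quot} does rely on \cite{AHR20,AHR25}; its new ingredient is Proposition \ref{affine}.

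\section{Background}

Algebraic spaces are quasi-separated, and Artin stacks have quasi-compact and separated diagonal. Finite morphisms are representable. The residual gerbe of $x$ is denoted $\cG_x$.

\subsection{Good moduli spaces}
A noetherian stack $\cX$ is \emph{cohomologically affine} if $H^1(\cX,\cF)=0$ for all coherent $\cF$. Then $\cX\to\Spec\Gamma(\cX,\oh)$ is a good moduli space, and $\Gamma$ is exact on quasi-coherent sheaves on any stack affine over $\cX$.

We use the following facts from \cite[\S\S4, 12]{Alp13}. A good moduli space $\phi:\cX\to Y$ is surjective and universally closed, and both $\phi$ and $\phi_*$ commute with base change. Each fiber has a unique closed point, whose stabilizer is linearly reductive. If $\cX$ is noetherian, then $Y$ is noetherian and $\phi_*$ preserves coherence. If $\cX$ is of finite type over an excellent scheme, so is $Y$.

\subsection{Linearly reductive groups}
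Let $G$ be a group scheme of finite type over a field. The kernel $D$ of $G\to\Spec\oh(G)$ is smooth, connected, central in $G^0$, and \emph{anti-affine}, meaning that its only functions are constants. The quotient $G/D$ is affine \cite[III.3.8]{DG}. Since $D$ acts trivially on every representation, $G$ is linearly reductive exactly when $G/D$ is.

In characteristic $0$, this says that $(G/D)^0$ is reductive. In characteristic $p$, it says that $(G/D)^0$ is of multiplicative type and of index prime to $p$ \cite[IV.3.3.6]{DG}; moreover, $D$ is then semi-abelian \cite[\S2]{Bri}. Extensions of linearly reductive groups are linearly reductive.

\begin{lem}\label{spreadlr}
Let $\cC$ be a gerbe of finite type over an integral noetherian scheme $T$, with linearly reductive generic stabilizer $G$. Assume that $T$ has positive characteristic, or that $T$ is defined over $\QQ$, or that $G^0$ is semi-abelian. Then all stabilizers over a dense open subset of $T$ are linearly reductive.
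\end{lem}

\begin{proof}
We may replace $T$ by a dominant integral $T$-scheme of finite type. Thus $G$, together with any finite filtration of it, extends over $T$. In the first and third cases, $G$ is built from abelian varieties, groups of multiplicative type and \'etale groups of invertible order, and these properties spread out.

In the second case, reductivity of $(G/D)^0$ spreads out. Modulo a torus, $D$ is an extension of an abelian variety $A$ by a vector group $V$. In characteristic $0$, such an extension is anti-affine if and only if its class $V^\vee\to H^1(A,\oh)$ is injective \cite[\S2]{Bri}. This is an open condition.
\end{proof}

\begin{lem}\label{semiab}
Let $x$ be a point of a noetherian stack, of characteristic $p>0$ and with linearly reductive stabilizer. If $x'$ is a generization of $x$ of characteristic $0$, then $G_{x'}^0$ is semi-abelian.
\end{lem}

\begin{proof}
Otherwise the geometric stabilizer of $x'$ contains $\GG_a$. Realize the specialization by a point $z$ with values in a discrete valuation ring, so that the generic fiber of $\Aut(z)$ contains $\GG_a$. The closure $H$ of this subgroup is flat, separated and commutative, with one-dimensional special fiber. The geometric stabilizer of $x$ contains no $\GG_a$. Hence the geometric special fiber of $H$ contains $\GG_m$ or an elliptic curve, and has nontrivial $\ell$-torsion for a prime $\ell\ne p$. But $H[\ell]$ is \'etale and separated with trivial generic fiber, so it is trivial.
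\end{proof}

\subsection{\'Etale neighborhoods}
Let $x$ be a closed point of a noetherian stack $\cX$. An \emph{\'etale sheaf} on $\cX$ is a representable \'etale morphism $F\to\cX$, or equivalently a cartesian sheaf of sets \cite[\S5]{HR23}. An \emph{\'etale neighborhood} of $x$ is a quasi-compact \'etale sheaf $\cW$ with a section over $\cG_x$. The image of the section is a closed point $w$, with the same nilpotent thickenings as $x$. These neighborhoods form a cofiltered category. Since equalizers of maps of \'etale sheaves are open,
\[
\Phi_x(F):=\Gamma(\cG_x,F)=\varinjlim_\cW\Hom_\cX(\cW,F).
\]
For a coherent sheaf $\cF$ we put $H^1_x(\cF)=\varinjlim_\cW H^1(\cW,\cF)$.

\begin{defn}
We say that $\cX$ is \emph{henselian at $x$} if $\Gamma(\cX,F)\to\Phi_x(F)$ is bijective for every \'etale sheaf $F$. Equivalently, every \'etale neighborhood $(\cW,w)$ has a section through $w$.
\end{defn}

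In that case $\cX$ is the only open substack containing $x$, and $H^1_x(\cF)=H^1(\cX,\cF)$.

We need four standard facts.
\begin{enumerate}[\upshape(E1)]
\item Pushforward of \'etale sheaves along a proper representable morphism $\cX'\to\cX$ commutes with base change \cite[XII.5.1]{SGA4}. Hence a section of an \'etale sheaf on $\cX'$ over $\cX'\times_\cX\cG_x$ extends over $\cX'\times_\cX\cW$ for some \'etale neighborhood $\cW$ of $x$.
\item For a proper scheme over a henselian noetherian local ring, restriction to the special fiber is bijective on global sections of \'etale sheaves and is an equivalence on finite \'etale covers \cite[XII.5]{SGA4}.
\item Pullback along a quasi-compact faithfully flat morphism of schemes with geometrically connected fibers preserves global sections of \'etale sheaves \cite[Tag 0A3H]{Stacks}. So does pullback along a universal homeomorphism of stacks, because a section is an open substack mapping universally bijectively to the base.
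\item If $U\to M$ is flat, of finite presentation and has geometrically reduced fibers, then the induced morphisms between spectra of strict henselizations have geometrically connected fibers \cite[XV.4.1]{SGA4}.
\end{enumerate}

\subsection{Models}
Let $\cX$ be of finite type over a noetherian ring $\Lambda$.

\begin{defn}
A \emph{model} over $\cX$ consists of a projective $\Lambda$-scheme $M$, a finite morphism $(\pi,q):\cX'\to\cX\times_\Lambda M$, and open substacks $M^\circ\subseteq M$ and $\cX^\circ\subseteq q^{-1}(M^\circ)$, such that:
\begin{enumerate}[\upshape(a)]
\item $q$ is flat with geometrically reduced fibers;
\item the fibers of $q$ over $M^\circ$ are geometrically normal, and $\cX^\circ$ is dense in each of them;
\item $\cX^\circ\to M^\circ$ is a gerbe.
\end{enumerate}
The model is \emph{connected} if the stabilizers of $\cX^\circ$ are connected. It is \emph{normal} if $M$ is normal and integral and $M^\circ\ne\emptyset$.
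\end{defn}

Connected models are stable under base change of $\Lambda$. By Serre's criterion, a scheme of finite type and flat over a normal noetherian integral base is normal if it has reduced fibers and normal generic fiber. So for a normal model, $\cX'$ is normal and integral, and $U\times_MU$ is normal for every smooth $U\to\cX'$.

We use the reduced fiber theorem of Bosch, L\"utkebohmert and Raynaud \cite[Theorem 2.1$'$]{BLR}, in the form given in \cite[Theorem 3.5.5]{Tem}. \emph{Let $U_0\to M_0$ be dominant and of finite type, with $M_0$ integral and noetherian, and with geometrically reduced generic fiber. Then there are an alteration $M\to M_0$ and a finite morphism $U\to U_0\times_{M_0}M$, which is an isomorphism on generic fibers, such that $U\to M$ is flat with geometrically reduced fibers.}

\begin{lem}\label{models}
Suppose that $\Lambda$ is excellent.
\begin{enumerate}[\upshape(i)]
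\item Let $\cZ$ be integral and finite over $\cX$, with generic gerbe $\cG$ over the field $K$. There is a normal model for which $\pi$ factors through $\cZ$ and the generic gerbe of $\cX'$ is $\cG\otimes_KK'$, with $K'/K$ finite.
\item Every integral closed substack is the image of a connected normal model. There are finitely many connected normal models such that the morphisms $\cX_a^\circ\to\cX$ are jointly surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A dense open substack of $\cZ$ is a gerbe over a dense open subscheme of an integral projective $\Lambda$-scheme $M_0$. Let $\cZ'\subseteq\cZ\times_\Lambda M_0$ be the closure of the graph. Replace $M_0$ by its normalization in a finite purely inseparable extension of $K$, and $\cZ'$ by the normalization of the closure of the new generic gerbe. For a suitable extension, the generic fiber of $\cZ'\to M_0$ is then geometrically normal.

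Apply the reduced fiber theorem to a smooth affine atlas $U_0$ of $\cZ'$. Its conclusion persists under further alterations, so we may take $M$ normal and projective. Then $U$ is normal, and is therefore the normalization of the closure of the generic fiber of $U_0\times_{M_0}M$. Hence $U$ is an atlas for the normalization $\cX'$ of the closure of the generic fiber of $\cZ'\times_{M_0}M$. This gives (a). Conditions (b) and (c) hold over the generic point of $M$ and spread out.

(ii) Over a finite extension of $K$, the generic gerbe of an integral closed substack becomes $BG$. Apply (i) to the normalization of the substack in $BG^0$, and shrink $M^\circ$. The image of $\cX^\circ$ is constructible, so it contains a dense open subset of the substack. Conclude by noetherian induction.
\end{proof}

\section{Examples}

\begin{example}\label{mixed}
Suppose that $s$ has characteristic $0$ and no neighborhood defined over $\QQ$. Let $\cX=B\SL_{2,S}$. Every representable \'etale morphism to $\cX$ has the form $B\SL_{2,S'}\to\cX$ with $S'\to S$ \'etale. If $s$ is in the image, then $S'$ has points of positive characteristic, where $\SL_2$ is not linearly reductive. So Theorem \ref{main}(ii) fails.
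\end{example}

\begin{counterexample}\label{counter}
Let $k$ be algebraically closed of characteristic $0$. Let $P\to C$ be the Weierstrass family $v^2=u^3+u^2+t$ over a neighborhood $C$ of $t=0$. Its smooth locus $E$ is a group scheme acting on $P$, with $E_0=\GG_m$. Put
\[
\cX=[\mathrm{Bun}_{\SL_2}(P/C)/E],
\]
and let $x$ be the trivial bundle on the nodal fiber. Its stabilizer is $\SL_2\times\GG_m$. After passing to an open substack, $x$ is closed.

We claim that no \'etale neighborhood $\cW$ of $x$ has the form $[V/G]$, where $G$ is a flat, finitely presented group algebraic space over some algebraic space $T$, acting on an algebraic space $V$ over $T$. Thus \cite[Conjecture 1]{Alp10} fails for $\cX$, however the base is chosen.

Let $B=k[[t]]$ and $K=k((t))$. Choose $a\in E(B)$ congruent to, but different from, the identity $e$. It has infinite order. Put $L=\oh(a-e)$. The point $z=L\oplus L^{-1}$ of $\cX(B)$ lifts to $\cW$, and $\Aut_\cW(z)$ is open in $\Aut_\cX(z)$. So it contains the diagonal torus $\GG_{m,B}$, the connected special fiber, and the connected generic fiber $D$. The group $D$ is the extension of $E_K$ by $\GG_m$ defined by $L$. It is anti-affine, as $H^0(E_K,L^n)=0$ for $n\neq0$.

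If $\cW=[V/G]$, then $\Aut_\cW(z)$ embeds in an inner form $G'$ of $G_B$, and $D$ is central in $G'^0_K$. Let $H$ be the closure of $G'^0_K$. Commutators of $\GG_{m,B}$ with $H$ lie in the closure of the unit section, whose special fiber is finite. The special fiber of $H$ is a subgroup of full dimension in $G'_k$, so it contains $\SL_2$. It follows that the diagonal torus is central in $\SL_2$, which is absurd.
\end{counterexample}

\section{Formal invariants}

\subsection{Setup}\label{setup}
Let $\Lambda$ be an excellent henselian local ring with residue field $\kappa$. Let $\cX$ be of finite type over $\Lambda$, and let $x$ be a closed point of the special fiber with linearly reductive stabilizer. Write $\cI$ for the ideal of $\cG_x$ and $\cX_n$ for the substack defined by $\cI^{n+1}$. For $\cF$ coherent, set
\[
\hG(\cF)=\hG_x(\cF)=\varprojlim_n\Gamma(\cX,\cF/\cI^n\cF),\qquad R=\hG(\oh_\cX).
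\]

Since $\cG_x$ is cohomologically affine, $\Gamma$ is exact on coherent sheaves supported at $x$. By the Artin--Rees lemma, $\hG$ is exact. The filtration $\hG(\cI^n\cF)$ is complete, with associated graded module $\Gamma(\gr_\cI\cF)$.

The relative spectrum of $\gr_\cI\oh$ over $\cG_x$ is noetherian and cohomologically affine. So the graded ring $\Gamma(\gr_\cI\oh)$ is noetherian, and hence finitely generated over $\kappa(x)$. We call elements $t_i\in\hG(\cI^{d_i})$, with $1\le i\le a$ and $d_i>0$, \emph{parameters} if their leading forms generate this algebra. Fix parameters, and let $\hP=\hL[[t_1,\dots,t_a]]$, with maximal ideal $\fm$.

\begin{lem}\label{finite}
Let $\cE=\bigoplus_d\cE_d$ be a finitely generated graded $\oh_\cX[T_0,\dots,T_r]$-module. Then $E=\bigoplus_d\hG(\cE_d)$ is finite over $\hP[T_0,\dots,T_r]$. The filtration $E^n=\bigoplus_d\hG(\cI^n\cE_d)$ is equivalent to the $\fm$-adic filtration. In particular, $R$ is finite over $\hP$.
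\end{lem}

\begin{proof}
The module $\Gamma(\gr_\cI\cE)$ is finite over $\Gamma(\gr_\cI\oh)[T]$, and hence over $\kappa[t,T]$. Lift bihomogeneous generators to elements $s_j\in E^{n_j}$. By successive approximation, each homogeneous element of $E^n$ is a convergent sum of terms $\lambda t^\alpha T^\beta s_j$ with $\lambda\in\Lambda$ and $\sum_i\alpha_id_i+n_j\ge n$. So the $s_j$ generate $E$, and for each $l$ we have $E^n\subseteq\fm^lE$ when $n\gg0$. The inclusion $\fm^nE\subseteq E^n$ is clear.
\end{proof}

\subsection{The formal moduli space of a model}
Fix a model and an embedding $M\subseteq\PP^r_\Lambda$. Put $\cX'_n=\cX'\times_\cX\cX_n$. For $\cN$ coherent on $\cX'$, write $\cN(d)=\cN\otimes q^*\oh(d)$. By Lemma \ref{finite}, the graded module
\[
E(\cN)=\bigoplus_{d\ge0}\hG(\pi_*\cN(d))
\]
defines a coherent sheaf $\cN^\natural$ on $M_{\hP}$. The functor $\cN\mapsto\cN^\natural$ is exact, by Serre vanishing for $\pi$. Let $Y'\to M_{\hP}$ be the finite morphism defined by the algebra $\oh_{\cX'}^\natural$. If $R$ is finite over $\hL$, then $Y'$ is finite over $M_{\hL}$, because $E(\oh_{\cX'})$ is an $R[T]$-module.

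\begin{prop}\label{formal}
\begin{enumerate}[\upshape(i)]
\item There are compatible morphisms $\cX'_n\to Y'\otimes\hP/\fm^{n+1}$ over $M_{\hP}$. For $n=0$ this morphism is a universal homeomorphism.
\item If $y\in Y'$ is closed and $x'\in|\cX'_0|$ is the point above it, then the completed stalk of $\cN^\natural$ at $y$ is $\hG_{x'}(\cN)$.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $\cX'_n\to M_{\hP}$ is cohomologically affine, since $\cX'_n$ is finite over $\cX_n\times_\Lambda M$. If $\cN$ is a module on $\cX'_n$, then $\cN^\natural$ is its pushforward. Hence $\oh_{\cX'_n}^\natural$ defines a closed subscheme $Y'_n\subseteq Y'$ which is the good moduli space of $\cX'_n$.

For fixed $n$ and $d\gg0$ we have $\pi_*(\cI^n\cN(d))=\cI^n\pi_*\cN(d)$. So, by Lemma \ref{finite}, the filtration $(\cI^n\cN)^\natural$ is equivalent to the $\fm$-adic one. In particular, $Y'_0$ has the same support as the special fiber of $Y'$. A geometric fiber of $\cX'_0\to Y'_0$ is finite over a base change of $\cG_x$, so it is discrete. It has a unique closed point, so it is a single point. This proves (i).

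The completed stalk in (ii) is
\[
\varprojlim_{n,l}\ (\cN/\cI^n\cN)^\natural\otimes\oh_{Y'}/\fm_y^l
=\varprojlim_{n,l}\ \Gamma\big(\cN/(\cI^n+\fm_y^l)\cN\big).
\]
By (i), the ideals $\cI^n+\fm_y^l$ are cofinal with the powers of the ideal of $\cG_{x'}$.
\end{proof}

The next lemma is the reason for requiring reduced fibers.

\begin{lem}\label{local}
Suppose that the model is normal. Let $x'\in|\cX'_0|$ be closed, and put $m=q(x')$ and $A=\widehat\oh_{M,m}$.
\begin{enumerate}[\upshape(i)]
\item The ring $\hG_{x'}(\oh)$ is finite \'etale over $A$.
\item Suppose that the model is also connected. Let $\cN$ be torsion-free and coherent. Let $e_1,\dots,e_r\in\Gamma(\cX',\cN)$ be a basis, over the function field of $M$, for the sections of $\cN$ on the generic gerbe. Then $\hG_{x'}(\cN)/\sum Ae_i$ is a torsion $A$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth morphism $U\to\cX'$ with $U$ affine, and a closed point $u$ above $x'$. The assertions may be checked after an \'etale base change on $M$, at all points above $x'$. So we may assume that $\kappa(u)/\kappa(m)$ is purely inseparable.

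Let $B=\widehat\oh_{U,u}$. The complete local ring of $U\times_MU$ at $(u,u)$ is $C=B\widehat\otimes_AB$. Let $D$ be the complete local ring of $U\times_{\cX'}U$ at the identity over $u$. By excellence, $A$, $B$, $C$ and $D$ are normal domains.

We claim that $C\to D$ is injective. The morphism $U\times_{\cX'}U\to U\times_MU$ is flat over $\cX^\circ$, hence on a dense open subspace. So $C\to D$ is the completion of an injection $C_0\to D_0$ of local domains, essentially of finite type. Now we use the argument of Zariski's subspace theorem. The ring $D_0\otimes_{C_0}C$ embeds in $\Frac(D_0)\otimes_{C_0}C$, which is free over the subring $\Frac(C_0)\otimes_{C_0}C$ of $\Frac(C)$. So it is torsion-free over $C$. The ring $D$ is the completion of one of its localizations, so $D$ is torsion-free over $C$ too. This proves the claim.

As a flat pseudocompact $A$-module, $B$ is topologically free \cite[VII$_{\rm B}$, 0.3.8]{SGA3}. Write $b_i\in A$ for the coordinates of $b\in B$. Suppose that $f=a/b\in\Frac(B)$ has the same image under the two maps to $\Frac(D)$. By the claim, $a\otimes b=b\otimes a$ in $C$. Taking coordinates in the first factor gives $a_ib=b_ia$ for all $i$. Hence $f\in\Frac(A)$. If $b=1$, then some $b_i$ is a unit, so $f\in A$.

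By faithful flatness, $\hG_{x'}(\cN)$ embeds in $\cN\otimes B$. Its elements are compatible with the descent datum over $D$. For $\cN=\oh$, the previous paragraph gives $\hG_{x'}(\oh)=A$, proving (i).

For (ii), let $\sigma\in\hG_{x'}(\cN)$ and $L=\Frac(B)$. The module $\cN\otimes B$ is torsion-free, so it embeds in $\cN\otimes L$. Let $J\to U$ be the stabilizer group. The infinitesimal neighborhoods of its unit section are finite over $U$, and their base changes to $B$ are spectra of quotients of $D$. So $\sigma$ is fixed by all infinitesimal neighborhoods of the identity in $J_L$. Since $J_L$ is connected, $\sigma$ is fixed by $J_L$. Therefore $\sigma=\sum f_ie_i$ with unique $f_i\in L$. Both $\sigma$ and the $e_i$ are compatible with the descent datum, so the two images of $f_i$ in $\Frac(D)$ agree. Thus $f_i\in\Frac(A)$.
\end{proof}

\section{Local existence of good moduli spaces}

We keep the setup of \S\ref{setup}, except where stated otherwise.

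\subsection{Algebraic parameters}

\begin{prop}\label{param}
Suppose that there is a normal model with $\pi_*\oh_{\cX'}=\oh_\cX$. Then some \'etale neighborhood $\cW$ of $x$ carries functions $f_1,\dots,f_a\in\Gamma(\cW,\oh)$ which are parameters.
\end{prop}

\begin{proof}
Let $P$ be the henselization of $\Lambda[t_1,\dots,t_a]$ at the origin of the special fiber. It is excellent, with completion $\hP$. Since $Y'$ is projective over $\hP$, it is a closed subscheme of $Q_{\hP}$, where $Q=M\times_\Lambda\PP^b_P$ for some $b$. Choose an exact sequence $E_2\to E_1\to\oh\to\oh_{Y'}\to0$ on $Q_{\hP}$, with the $E_i$ sums of line bundles coming from $Q$.

Fix a large integer $N$. By Artin approximation \cite[Tag 07QY]{Stacks}, there is a complex $E_2\to E_1\to\oh$ on $Q$ congruent to the given one modulo $\fm^{N+1}$. Its cokernel defines a closed subscheme $Y''\subseteq Q$ which agrees with $Y'$ modulo $\fm^{N+1}$.

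We now apply \cite[Lemma 3.1 and Theorem 3.2]{CJ}. It says that if an exact three-term complex of finite modules over a noetherian local ring is perturbed to a complex, modulo a power of an ideal exceeding the Artin--Rees constants of its two maps, then the associated graded module of the cokernel is unchanged. Artin--Rees constants can be chosen uniformly on $Q_{\hP}$. So for $N$ large, $Y'$ and $Y''$ have the same dimension at each closed point $y$.

By Proposition \ref{formal} and Lemma \ref{local}(i), $\widehat\oh_{Y',y}$ is a domain, finite \'etale over $\widehat\oh_{M,m}$. So the identification modulo $\fm^{N+1}$ lifts to an $\widehat\oh_{M,m}$-algebra map $\widehat\oh_{Y',y}\to\widehat\oh_{Y'',y}$. This map is surjective because $N\ge1$. It is then bijective, by the equality of dimensions.

Descend $Y''$ to a scheme of finite type over an \'etale neighborhood of the origin in $\Spec\Lambda[t]$, and let $V$ be the locus where this scheme is \'etale over $M$. We have shown that $V$ contains the special fiber of $Y''$. Proposition \ref{formal}(i) thus gives an $M$-morphism $\cX'_N\to V$, which is a section of the \'etale sheaf $\cX'\times_MV$ over $\cX'_N$. By (E1), it extends to a morphism $\cW\times_\cX\cX'\to V$ for some \'etale neighborhood $\cW$. Pulling back the coordinates $t_i$ gives functions
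\[
f_i\in\Gamma(\cW\times_\cX\cX',\oh)=\Gamma(\cW,\oh)
\]
which agree with the $t_i\in R$ on $\cX'_N$.

Thus $f_i-t_i\in\hG(\pi_*(\cI^{N+1}\oh_{\cX'}))$. The module $\bigoplus_n\pi_*(\cI^n\oh_{\cX'})$ is finite over the Rees algebra of $\cI$ \cite[III.3.3.2]{EGA}. So $\pi_*(\cI^{N+1}\oh_{\cX'})\subseteq\cI^{N+1-c}$ with $c$ independent of $N$. For $N\geq c+\max d_i$, the $f_i$ and the $t_i$ have the same leading forms.
\end{proof}

Given such functions, we may regard $\cW$ as a stack over $\Lambda[t]$ and base change to $P$. This does not change $R$, and it makes $R$ finite over the completion of the base ring. We study that situation next.

\subsection{Henselizations}
In the next two statements, the stabilizer of $x$ is arbitrary.

\begin{lem}\label{sheaves}
Consider a connected model, and let $g:\cX^\circ\to\cX$ be the restriction of $\pi$. Suppose that $M^+\to M$ is finite \'etale and that $\cX'_0\to M^+\otimes\kappa$ is a universal homeomorphism over $M$. Then for \'etale sheaves $F$ on $\cX^\circ$ there is a natural bijection
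\[
\Phi_x(g_*F)\cong\Gamma(\cX^\circ\times_MM^+,F),
\]
compatible with the maps from $\Gamma(\cX^\circ,F)$.
\end{lem}

\begin{proof}
Let $j:\cX^\circ\to\cX'$ and $i:M^\circ\to M$ be the inclusions. Since $\cX^\circ\to M^\circ$ is a gerbe with connected stabilizers, $F=q^*F_0$ for a sheaf $F_0$ on $M^\circ$.

We claim that $q^*i_*F_0\to j_*F$ is an isomorphism. Let $u$ be a geometric point of a smooth atlas $U$ of $\cX'$, with image $m$ in $M$. The geometric fibers of $\Spec\oh^{sh}_{U,u}\to\Spec\oh^{sh}_{M,m}$ are connected by (E4). Over $M^\circ$ they are also normal, hence irreducible, and they meet the preimage of $\cX^\circ$. So
\[
\Spec\oh^{sh}_{U,u}\times_{\cX'}\cX^\circ\longrightarrow\Spec\oh^{sh}_{M,m}\times_MM^\circ
\]
is faithfully flat with geometrically connected fibers. The claim follows from (E3).

Using (E1), the claim, (E3) and (E2) in turn, we obtain
\[
\Phi_x(g_*F)=\Gamma(\cX'_0,j_*F)=\Gamma(\cX'_0,q^*i_*F_0)=\Gamma(M^+\otimes\kappa,i_*F_0)=\Gamma(M^+,i_*F_0).
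\]
The last set is $\Gamma(M^+\times_MM^\circ,F_0)=\Gamma(\cX^\circ\times_MM^+,F)$.
\end{proof}

\begin{cor}\label{criterion}
Suppose that there are finitely many connected models such that the $\cX_a^\circ\to\cX$ are jointly surjective and each $\cX'_{a,0}\to M_a\otimes\kappa$ is a universal homeomorphism. Then $\cX$ is henselian at $x$.
\end{cor}

\begin{proof}
Let $g:\coprod\cX_a^\circ\to\cX$. By the lemma, the left exact functors $\Gamma(\cX,-)$ and $\Phi_x$ agree on pushforwards along $g$. Every sheaf $F$ embeds in $F^0=g_*g^*F$, and is the equalizer of the two maps $F^0\rightrightarrows g_*g^*(F^0\sqcup_FF^0)$. So the two functors agree on $F$.
\end{proof}

\begin{prop}\label{hensel}
Suppose that $R$ is finite over $\hL$.
\begin{enumerate}[\upshape(i)]
\item There is an \'etale neighborhood $(\cW,w)$ of $x$ which is henselian at $w$.
\item If $\cX$ is henselian at $x$, then for every connected normal model we have $Y'=M_{\hL}$, and $\cX'_0\to M\otimes\kappa$ is a universal homeomorphism.
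\end{enumerate}
\end{prop}

\begin{proof}
For a connected normal model, $Y'\to M_{\hL}$ is finite. It is \'etale at all closed points by Lemma \ref{local}(i), hence \'etale. By (E2) it comes from a finite \'etale cover $M^+\to M$. By Proposition \ref{formal}(i), Lemma \ref{sheaves} applies.

If $\cX$ is henselian at $x$, that lemma and Yoneda's lemma show that $\cX^\circ\times_MM^+\to\cX^\circ$ is an isomorphism. So $M^+\to M$ has degree one, which proves (ii).

For (i), take the models of Lemma \ref{models}(ii). Put $\cT=\coprod\cX^\circ_a$ and $\cT^+=\coprod\cX_a^\circ\times_{M_a}M_a^+$, and let $g:\cT\to\cX$ be the resulting surjection. For all \'etale sheaves $F$ on $\cT$,
\[
\varinjlim_\cW\Hom_\cT(g^*\cW,F)=\Phi_x(g_*F)=\Hom_\cT(\cT^+,F).
\]
So the pro-object $(g^*\cW)_\cW$ is isomorphic to $\cT^+$. This means that there are compatible maps $\alpha_\cW:\cT^+\to g^*\cW$, a neighborhood $\cW_1$, and a retraction $\beta$ of $\alpha_{\cW_1}$, with the following property. Each $\cW\to\cW_1$ has a refinement $\cW'\to\cW$ for which $g^*\cW'\to g^*\cW$ equals the composite
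\[
g^*\cW'\to g^*\cW_1\xrightarrow{\beta}\cT^+\xrightarrow{\alpha_\cW}g^*\cW.
\]

Let $\cW^\flat\subseteq\cW$ be the image of $\cW'$, an open neighborhood of $w$. Then $g^*\cW^\flat$ is the image of $\alpha_\cW$, and $\alpha_\cW$ is a monomorphism. Since $g$ is surjective, it follows that $\cW^\flat$ maps isomorphically onto $\cW_1^\flat$. Hence every \'etale neighborhood of the marked point of $\cW_1^\flat$ has a section through its marked point.
\end{proof}

\subsection{Vanishing of cohomology}

\begin{prop}\label{cohaff}
Suppose that $R$ is finite over $\hL$ and that $\cX$ is henselian at $x$. Then $\cX$ is cohomologically affine, and $\Gamma(\cX,\oh)$ is finite over $\Lambda$.
\end{prop}

\begin{proof}
By Proposition \ref{hensel}(ii), the models of Lemma \ref{models}(ii) satisfy the hypothesis of Corollary \ref{criterion}. They still do so after base change to $\hL$. So $\cX_{\hL}$ is henselian at $x$, and by flat base change we may assume that $\Lambda$ is complete.

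By Krull's intersection theorem, $\Gamma(\cF)\to\hG(\cF)$ is injective for all coherent $\cF$, since $x$ has no proper open neighborhood. In particular, $\Gamma(\cX,\oh)\subseteq R$ is finite. Applying injectivity to quotient sheaves gives:
\begin{equation}\label{sub}
\text{if }\cF'\subseteq\cF,\text{ then }\ \Gamma(\cF')=\Gamma(\cF)\cap\hG(\cF').
\end{equation}

Let $\cF$ be a torsion-free coherent sheaf on an integral closed substack $\cZ$. We claim that $\Gamma(\cF)=\hG(\cF)$. Choose a connected normal model with image $\cZ$, and let $\iota:\cG\to\cX'$ be the generic gerbe. Let $e_1,\dots,e_r$ be a basis of $\Gamma(\cG,\iota^*\pi^*\cF)$. Let $\cN\subseteq\iota_*\iota^*\pi^*\cF$ be generated by $\pi^*\cF$ and the $e_i$. Then $\cN$ is coherent and torsion-free, and $\cF\subseteq\pi_*\cN$. By \eqref{sub} it suffices to treat $\pi_*\cN$.

We have $Y'=M$. By Proposition \ref{formal}(ii) and Lemma \ref{local}(ii), the cokernel of $(e_i):\oh_M^r\to\cN^\natural$ is a torsion sheaf. So for $\sigma\in\hG(\pi_*\cN)=E(\cN)_0$, there is a homogeneous polynomial $c\in\Lambda[T]$, nonzero on $M$ and of degree $d$ say, with $c\sigma\in\sum\Lambda[T]_d\,e_i$. In particular, $c\sigma\in\Gamma(\pi_*\cN(d))$. Multiplication by $c$ embeds $\pi_*\cN$ in $\pi_*\cN(d)$, so \eqref{sub} gives $\sigma\in\Gamma(\pi_*\cN)$. This proves the claim.

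An extension of $\oh_\cZ$ by $\cF$ on $\cZ$ is again torsion-free. By the claim and the exactness of $\hG$, it splits. Thus $H^1(\cZ,\cF)=0$, and hence $H^1(\cX,\cF)=0$. Every coherent sheaf has a finite filtration whose quotients are of this kind, so $\cX$ is cohomologically affine.
\end{proof}

We can now drop all auxiliary hypotheses.

\begin{prop}\label{vanish}
In the setup of \S\ref{setup}, $H^1_x(\cF)=0$ for every coherent sheaf $\cF$. Consequently:
\begin{enumerate}[\upshape(i)]
\item some \'etale neighborhood of $x$ carries functions which are parameters;
\item if $\cX$ is henselian at $x$, then it is cohomologically affine.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $\cX$ has a normal model with $\pi_*\oh_{\cX'}=\oh_\cX$. Apply Proposition \ref{param}, base change to $P$, and apply Propositions \ref{hensel} and \ref{cohaff}. We obtain a henselian, cohomologically affine stack $\cW^h$. It is a limit of \'etale neighborhoods of $x$ with affine transition maps, and it maps to every \'etale neighborhood of $x$. Hence $H^1_x(\cF)=H^1(\cW^h,\cF)=0$.

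In general we use noetherian induction on the support. We may assume that $\cF$ is torsion-free on an integral closed substack $\cZ$, and that the assertion holds for sheaves with smaller support. Take a model for $\cZ$ as in Lemma \ref{models}(i), and let $\nu:\cZ_1\to\cZ$ be the finite morphism defined by $\pi_*\oh_{\cX'}$.

The first paragraph applies to $\cZ_1$ at each point above $x$. These points have linearly reductive stabilizers, because $\nu$ is finite. By (E1), it follows that $H^1_x(\nu_*\cN)=0$ for every coherent $\cN$ on $\cZ_1$.

Let $\cN$ be $\nu^*\cF$ modulo torsion, and let $n=[K':K]$. On the generic gerbe of $\cZ$ we have $\nu_*\cN\cong\cF\otimes_KK'\cong\cF^{\oplus n}$. Both sheaves are torsion-free, so there is a nonzero ideal $\cJ\subseteq\oh_\cZ$ for which this identification embeds $\nu_*(\cJ\cN)=\cJ\nu_*\cN$ in $\cF^{\oplus n}$. The cokernel has smaller support. Therefore $H^1_x(\cF)^{\oplus n}=0$.

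For (i), the vanishing of $H^1_x(\cI^{d+1})$ lifts sections of $\cI^d/\cI^{d+1}$ to \'etale neighborhoods. Statement (ii) is immediate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Assume (ii). The point $w$ is closed in the fiber over $s$, hence in $\phi^{-1}(\phi(w))$. So its stabilizer is linearly reductive.

Now assume (i). Passing to a Nisnevich neighborhood of $s$ and an open neighborhood of $x$, we may take $S$ affine and $\cX$ of finite presentation. Both $\cX$ and the closed substack $\cG_x\subseteq\cX_s$ descend under noetherian approximation, and (ii) is stable under the resulting base change. So we may assume that $S$ is of finite type over $\QQ$, or that $S$ is of finite type over $\ZZ$ and $s$ has positive characteristic.

\emph{Step 1: the henselian case.} Apply Proposition \ref{vanish}(i) over $\oh^h_{S,s}$, and descend the resulting neighborhood and parameters to finite level. Replace $\cX$ by this neighborhood, and use the parameters to replace $(S,s)$ by $\mathbb A^a_S$ and the origin over $s$. Now $R$ is finite over $\widehat\oh_{S,s}$.

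By Propositions \ref{hensel} and \ref{cohaff}, the base change of $\cX$ to $\oh^h_{S,s}$ has a henselian, cohomologically affine \'etale neighborhood $\cW_\Lambda$. Its ring of functions $\Lambda$ is local and finite over $\oh^h_{S,s}$. Thus $\Lambda=\oh^h_{Y,y}$ for an affine scheme $Y$, finite over an \'etale neighborhood of $s$.

Choose models over $\cW_\Lambda$, relative to $\Lambda$, as in Lemma \ref{models}(ii). After replacing $Y$ by an \'etale neighborhood of $y$, all these data descend. We get an \'etale neighborhood $\cW\to\cX$, a morphism $\cW\to Y$, and connected models $\cX'_a\to\cW\times_YM_a$ with the $\cX_a^\circ\to\cW$ jointly surjective.

\emph{Step 2: spreading out.} Call $y'\in Y$ \emph{good} if the fiber $\cW_{y'}$ has a closed point $x'$ with linearly reductive stabilizer such that, for each $a$, the morphism
\[
\cX'_a\times_\cW\cG_{x'}\longrightarrow (M_a)_{y'}
\]
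is a universal homeomorphism. If $y'$ is good, then $\cW\times_Y\Spec\oh^h_{Y,y'}$ is henselian at $x'$ by Corollary \ref{criterion}. It is then cohomologically affine by Proposition \ref{vanish}(ii).

Let $\eta$ be a generization of $y$. By flat descent from $\Lambda$, the fiber $\cW_\eta$ has good moduli space $\Spec\kappa(\eta)$. Its unique closed point $x_\eta$ has linearly reductive stabilizer, and $\cG_{x_\eta}$ is a gerbe over $\kappa(\eta)$.

Over $\Lambda$, each $q_a:\cX'_a\to M_a$ is a good moduli space. Indeed, it is cohomologically affine, and $q_{a*}\oh$ is a coherent algebra contained in the function field of the normal scheme $M_a$. So a geometric fiber of $q_a$ over a point of $(M_a)_\eta$ has exactly one closed point. This fiber is finite over a geometric fiber of $\cW\to Y$, so its closed points are exactly its points above $x_\eta$. Hence the geometric fibers of $\cX'_a\times_\cW\cG_{x_\eta}\to(M_a)_\eta$ are single points.

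Let $T\subseteq Y$ be the closure of $\eta$, and let $\cC\subseteq\cW$ be the closure of $\cG_{x_\eta}$. After replacing $T$ by a dense open subset, $\cC\to T$ is a gerbe. By Lemmas \ref{spreadlr} and \ref{semiab}, we may also assume that its stabilizers are linearly reductive. The morphism $\cX'_a\times_\cW\cC\to M_a\times_YT$ is finite over a gerbe, so it is universally closed. It and its diagonal are surjective over $\eta$. By Chevalley's theorem, they are surjective after shrinking $T$ again. All points of $T$ are now good.

It follows that the closure of the set of points which are not good does not contain $y$. Otherwise, the generic point $\eta$ of one of its components through $y$ would contradict the previous paragraph. So we may shrink $Y$ to an affine neighborhood of $y$ consisting of good points. For $\cF$ coherent on $\cW$, flat base change gives $H^1(\cW,\cF)\otimes\oh^h_{Y,y'}=0$ for all $y'\in Y$. Hence $\cW$ is cohomologically affine, and $\Spec\Gamma(\cW,\oh)$ is a good moduli space of finite type over $S$.
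\end{proof}

\section{Local quotient structure}

A noetherian stack is \emph{coherently complete} along a closed substack if its coherent sheaves are equivalent to compatible systems of coherent sheaves on the nilpotent thickenings. We use the following results.
\begin{enumerate}[\upshape(C1)]
\item Let $x$ be a closed point of a noetherian stack, with affine linearly reductive stabilizer. Its thickenings are those of the closed point of a noetherian, cohomologically affine, coherently complete stack $[\Spec A/\GL_N]$, called the \emph{completion} \cite[Theorem 1.10]{AHR25}. The completion is of finite type over its good moduli space \cite[Theorem A.1]{AHR20}.
\item A noetherian stack with affine diagonal whose good moduli space is the spectrum of a complete local ring is coherently complete along its closed point \cite[Theorem 1.6]{AHR25}.
\item A good moduli space morphism of finite type between noetherian stacks has affine diagonal if its source has affine stabilizers and separated diagonal \cite[Theorem 6.1]{AHR25}.
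\item Morphisms from a coherently complete stack to a noetherian stack with affine diagonal are equivalent to compatible morphisms from the thickenings \cite{HR19}.
\end{enumerate}

\subsection{Stabilizers in a fiber}

\begin{prop}\label{affine}
Let $\cZ$ be of finite type over an algebraically closed field $k$, with good moduli space $\Spec k$. If the closed point $z$ has affine stabilizer, then so does every point.
\end{prop}

\begin{proof}
Suppose not. After enlarging $k$, some $k$-point has non-affine stabilizer. The reduced identity component $H$ of this stabilizer has a surjection $\alpha:H\to A$ onto a nonzero abelian variety. Replace $\cZ$ by the normalization, in $BH$, of the closure of this point. The hypotheses are preserved, and now $\cZ$ is integral with dense open substack $BH$.

Let $I$ be the inertia stack of $\cZ$. Let $J\subseteq I\times A$ be the closure of the graph of $\alpha:[H/H]\to A$, where $H$ acts by conjugation. Then $J$ is integral, proper over $I$, and dominates $A$.

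\emph{The image $\Sigma\subseteq A$ of the fiber of $J$ over $z$ is finite.} Any point of this fiber is the specialization of the generic point of $J$ along a discrete valuation ring $V$. This gives $\zeta\in\cZ(V)$ and $(g,a)\in\Aut(\zeta)(V)\times A(V)$. The generic fiber of $\Aut(\zeta)$ is an inner form of $H$, so $\alpha$ is defined on it. Let $H_1\subseteq\Aut(\zeta)$ be its closure, and let $H_2\subseteq H_1\times A$ be the closure of the graph of $\alpha$. These are flat groups over $V$, and $(g,a)\in H_2(V)$.

The map $H_2\to H_1$ is proper and surjective, and the special fibers have the same dimension. So the map on special fibers is finite. The special fiber of $H_1$ is affine, hence so is that of $H_2$, and the latter has finite image in $A$. Thus $a$ specializes to a torsion point. The constructible set $\Sigma$ therefore consists of closed points, and is finite.

Choose an affine open subset $A_0\supseteq\Sigma$ and a nonzero function $f$ on $A_0$ vanishing on $\Sigma$. Over an open neighborhood of the fiber of $I$ over $z$, the stack $J$ maps into $A_0$. There it is finite over $I$, given by a coherent algebra $\cB$. The support of $\cB$ contains the closed point $e=(z,1)$, and $f$ is a nonzerodivisor in $\cB$. So $f$ is not nilpotent in the completion of $\cB$ at $e$, although it is nilpotent modulo the ideal of $z$.

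Let $\widehat\cZ=[\Spec B/\GL_N]$ be the completion of $\cZ$ at $z$. Each thickening of $z$ has ring of functions $k$. So $\widehat\cZ$ has good moduli space $\Spec k$ and is of finite type over $k$. Its inertia stack $\widehat I$ is affine over $\widehat\cZ$, and so has a good moduli space $Q$. The stacks $I$ and $\widehat I$ have the same thickenings at $e$.

By (C2), $\cT=\widehat I\times_Q\Spec\widehat\oh_{Q,e}$ is coherently complete along $e$. So the completions of $\cB$ and $f$ come from a finite morphism $\cT'\to\cT$ and a function $f$ on $\cT'$. This function is not nilpotent, but it vanishes at all points over $z$.

A geometric point of $\widehat I$ is a pair $(v,g)$ with $v\in\Spec B$ and $g\in\GL_N$ fixing $v$. By Kempf's theorem \cite[Corollary 3.5]{Kem}, there is a cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ lies in the closed orbit and $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Hence the closed point of each geometric fiber of $\widehat I\to Q$ lies over $z$.

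A geometric fiber of $\cT'\to\Spec\widehat\oh_{Q,e}$ is finite over such a fiber. So its closed points lie over $z$, and its ring of functions is finite-dimensional. The function $f$ is therefore locally constant on its reduction, and vanishes at its closed points. Thus $f$ vanishes at every point of $\cT'$ and is nilpotent, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{quot}}

\begin{proof}
Localize $Y$ at $y$, so that $w$ is the unique closed point of $\cW$. Let $\widehat\cW$ be the completion at $w$ given by (C1). Its ring of functions is $\hG_w(\oh)$, which equals $\widehat\oh_{Y,y}$ by the theorem on formal functions for good moduli spaces \cite[Theorem 1.1]{Alp12}.

By Proposition \ref{affine}, $\cW\times_YY_n$ has affine stabilizers. By (C3) it has affine diagonal, and by (C2) it is coherently complete along $w$. The same holds for $\widehat\cW\times_YY_n$, and the two stacks have the same thickenings of $w$. Now (C4) gives the required compatible isomorphisms.

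Finally, suppose that $S=\Spec k$ and $x\in\cX(k)$. By \cite[Theorem 1(i)]{Alp10} and its proof, the thickenings of $x$ form a compatible system $[\Spec A_n/G_x]$, with $A_n$ local artinian and $A_0=k$. Let $V$ be the maximal ideal of $A_1$. Linear reductivity gives compatible equivariant surjections $\Sym V\to A_n$. Base change $[\Spec\Sym V/G_x]$ to the completion of $(\Sym V)^{G_x}$ at the origin. By (C2), the system $(A_n)$ defines a closed substack $[\Spec A/G_x]$ of this base change. It is coherently complete and has the same thickenings as $\widehat\cW$. So it is isomorphic to $\widehat\cW$ by (C4).
\end{proof}

\end{document}
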